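\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

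\begin{document}
\title{Absolute instability and pinching in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a linear system of partial differential equations with constant coefficients that satisfies Petrovskii's condition. We show, in every space dimension and in every moving frame, that the exponential growth rate of localised disturbances is the level at which the Fourier--Laplace contour is pinched, in a topological sense. This extends the Briggs--Bers criterion for absolute instability to a necessary and sufficient criterion with no genericity assumption.

It follows that the rate is a semi-algebraic function of the velocity of the frame. For parabolic systems it is continuous, which answers for this rate a question of Holzer and Scheel. For almost all velocities a finite rate is the height of a saddle point. The exceptions matter: we exhibit a scalar parabolic equation in the plane that is absolutely unstable and has no saddle point.
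\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A localised impulse applied to a homogeneous linear medium produces a wave packet. If the medium is governed by a system $A(\partial_t,\partial_x)u=\phi$ with constant coefficients on $\R\times\R^n$, the packet is the integral
\begin{equation}\label{eq:packet}
 u(t,x)=\frac{1}{(2\pi i)^{n+1}}\int_\Gamma \e^{\lambda t+\nu\cdot x}A(\lambda,\nu)^{-1}\hat\phi(\lambda,\nu)\,d\lambda\,d\nu
\end{equation}
over $\Gamma=(c+i\R)\times i\R^n$. An observer moving with velocity $v\in\R^n$ sees the \emph{pointwise growth rate}
\[
 \sigma_A(v)=\sup_{\phi\in C_c^\infty}\ \limsup_{t\to\infty}\frac1t\log|u(t,vt)|\ \in[-\infty,\infty).
\]
The medium is \emph{absolutely unstable} if $\sigma_A(0)>0$. For $n=1$ this is detected by the pinch criterion of Briggs and Bers.

We prove an exact criterion for all $n$. Our only hypothesis is \emph{Petrovskii's condition} on the dispersion relation $P=\det A$: there is $c\in\R$ such that $P(\lambda,ik)\neq0$ for $\Re\lambda\geq c$ and $k\in\R^n$.

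\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $A$ be a square matrix of complex polynomials whose determinant $P$ satisfies Petrovskii's condition, and let $v\in\R^n$. Then $\sigma_A(v)$ is the pinch level of $\Gamma$ with coefficients in the de Rham complex of the $D$-module generated by the entries of $A^{-1}$. Moreover, the following numbers coincide:
\begin{enumerate}
\item the minimax $\mu_P(v)=\inf_\gamma\sup_\gamma\Re(\lambda+v\cdot\nu)$ over all contours $\gamma$;
\item the largest value of $\sigma_{A'}(v)$ among all systems $A'$ whose determinant has the same zero set as $P$;
\item the growth rate $\sigma_{P^n}(v)$ of the scalar operator $P^n$.
\end{enumerate}
They are equal to $\sigma_A(v)$ if $P$ and $dP$ have no common zero, in particular for every scalar equation $\partial_tu=p(\partial_x)u$.
\end{thm}

Parabolic, hyperbolic and dispersive systems are all covered. The hypersurface $P=0$ may have arbitrary singularities, also at infinity, and $v$ may lie on a wave front. The terms used in the theorem are defined next.

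\subsection{Contours and pinching}
Put $N=n+1$ and regard $\C^N\cup\{\infty\}$ as a sphere. For $Z\subset\C^N$ write $Z^+=Z\cup\{\infty\}$. Then $\Gamma^+$ is an oriented $N$-sphere.

\begin{defn}\label{defn:contour}
A closed semi-algebraic set $Z\subset\C^N$ is \emph{admissible} if it contains $\Gamma$, if $P$ has no zero on $Z$, and if $\Re\lambda$ and $\Re\nu$ are bounded on $Z$. A \emph{contour} is a rational $N$-cycle $\gamma$ of semi-algebraic simplices that is homologous to $\Gamma^+$ in $Z^+$ for some admissible $Z$. Suprema over $\gamma$ are taken over the finite points of its support.
\end{defn}

The bound on the real parts ensures that the integrand of \eqref{eq:packet} decays rapidly on $Z$. The bound is allowed to grow as the contour is lowered.

The obstruction to lowering $\Gamma$ below a level $s$ is a cohomology class that is supported in $\Re(\lambda+v\cdot\nu)\geq s$ and is non-zero on $\Gamma$. In this form the notion makes sense for sheaf coefficients, and the \emph{pinch level} is the supremum of the obstructed levels, see Definition~\ref{defn:pinch}. The coefficients record which singularities of $P=0$ are actually felt by $A^{-1}$. They cannot be omitted, see Example~\ref{ex:huygens}.

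\subsection{On the pinch criterion}
In one dimension, Briggs \cite{Bri} and Bers \cite{Be} lower the $\lambda$-contour until the $\nu$-contour is caught between two roots of $P$ that come from opposite sides. Their test is a standard tool in plasma physics, fluid mechanics and the theory of fronts, see the surveys \cite{HM,AHS}. Holzer and Scheel \cite{HS} gave a rigorous one-dimensional theory for parabolic systems. They showed that pinched double roots bound the growth rate from above, generically with equality, and that systems with the same determinant can have different rates.

For $n=2$, Brevdo \cite{Bre} iterated the collision of roots in order to decide whether a given saddle point contributes. Morinaga and Yamada \cite{MY} treat all $n$ by an expansion in Lefschetz thimbles, a method that goes back to Pham \cite{Ph}. They assume a non-singular dispersion relation and non-degenerate saddle points, and their expansion presupposes that nothing is contributed from infinity. Saddle points of scalar parabolic equations were studied by Gindikin and Fedoryuk \cite{GF}.

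Ito and Takeuchi \cite{IT} determine the exponential factors, in generic directions, of Fourier transforms of regular holonomic $D$-modules. These are the candidates for the rate at a generic velocity. For Taylor coefficients of rational functions, Baryshnikov, Melczer and Pemantle \cite{BMP} develop the corresponding Morse theory in the absence of stationary points at infinity. We know of no earlier criterion for $n\geq2$ that is both necessary and sufficient. In fact, no selection among saddle points can provide one.

\begin{thm}[Proposition~\ref{prop:saddle} and Example~\ref{ex:nosaddle}]\label{thm:intro-saddle}
For $v$ outside a proper algebraic subset of $\R^n$, the rate $\sigma_A(v)$ is $-\infty$ or the value of $\Re(\lambda+v\cdot\nu)$ at a saddle point on a stratum of $P=0$. On the other hand, the equation
\[
 \partial_tu=u-\Delta^2u+(\partial_{x_1}+i\partial_{x_2})u
\]
on $\R^2$ has growth rate $1$ at $v=0$, although it has no saddle point for $v=0$.
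\end{thm}

\subsection{Growth rates and semi-algebraic geometry}
Since the criterion is topological, the finiteness theorems of semi-algebraic geometry apply to it.

\begin{thm}[Propositions~\ref{prop:sa} and~\ref{prop:cont}]\label{thm:intro-sa}
The function $\sigma_A$ is semi-algebraic and upper semi-continuous. The minimax $\mu_P(v)$ is semi-algebraic in $v$ and the coefficients of $P$, and can be computed exactly if these are algebraic numbers. For parabolic systems, $\sigma_A(v)$ is continuous in $v$, and $\mu_P(v)$ is jointly continuous in $v$ and the coefficients of the system.
\end{thm}

Thus absolute instability is decidable for all systems with algebraic coefficients and non-singular dispersion relation. For a parabolic system, the velocities reached by the instability form an open semi-algebraic set, on whose boundary the rate is $0$.

Holzer and Scheel \cite[\S8.1]{HS} left open, for $n=1$, whether pointwise growth modes depend continuously on the frame. The theorem gives a positive answer for their largest real part, which is $\sigma_A(v)$, and does so in every dimension. Continuity of $\sigma_A$ in the coefficients is false, see \cite[\S2.4]{HS}.

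\subsection{Method of proof}
It is easy to see that a low contour gives a low growth rate. The main point is the converse: a topological obstruction has to be turned into a compactly supported forcing term.

The model for such a converse is the work of Atiyah, Bott and G\aa rding on lacunas of homogeneous hyperbolic operators \cite{ABG}. They detect the Petrovskii cycle by combining all powers of $P$ with Grothendieck's comparison theorem. We use the versions of that theorem with growth conditions, due to Kashiwara \cite{Ka} and Kashiwara--Schapira \cite{KS96}. Their theory was connected with Paley--Wiener theorems by D'Agnolo \cite{DA}. Closed semi-algebraic domains of integration subject to a strip condition are used for exponential periods by Commelin, Habegger and Huber \cite{CHH}. There the imaginary part of the exponent is bounded, whereas we need bounded real parts.

We proceed in three steps.
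\begin{itemize}
\item By semi-algebraic triviality, the obstructions in the tubes $|\Re\zeta|<R$, where $\zeta=(\lambda,\nu)$, can be replaced by a single class. On its support, $|\zeta|$ is bounded by a polynomial in $|\Re\zeta|$.
\item A tempered form with such a support automatically satisfies Paley--Wiener estimates, although it is not holomorphic.
\item We make the form holomorphic by solving $\dbar$-equations with the weight $\e^{t(\lambda+v\cdot\nu)}$. This loses only powers of $t$. The uniform boundedness principle then yields a forcing term with the required growth.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:not} fixes notation, and Section~\ref{sec:dR} reviews the comparison theorems. In Section~\ref{sec:pinch} we define pinching and relate it to contours. The two inequalities between growth rate and pinch level are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:param} treats the dependence on parameters and Section~\ref{sec:saddle} the role of saddle points. The main theorem is assembled in Section~\ref{sec:concl}.

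\subsection{Outlook}
Our results concern exponential rates. They do not decide whether solutions stay bounded in the marginal case $\sigma_A(v)=0$. We do not treat the growth modes of smaller real part or the right-sided modes of \cite{HS}, and our algorithm comes with no complexity bound. It would be interesting to extend the criterion to the transcendental dispersion relations of shear flows and kinetic theory.

\section{Notation and preliminaries}\label{sec:not}

\subsection{Growth rates}
Let $n\geq1$, $N=n+1$ and $V=\C^N$, with coordinates $\zeta=(\zeta_1,\dots,\zeta_N)=(\lambda,\nu)$. Points of space-time are written $y=(t,x)$, and the dot product is bilinear. We fix $P$, $c$, $\Gamma$ and $v$ as in the introduction and put
\[
 z=(1,v),\qquad \ell(\zeta)=\Re(z\cdot\zeta),\qquad X=\{P\neq0\}.
\]
For $R>|c|$ let $T_R=\{|\Re\zeta|<R\}$ and $X_R=X\cap T_R$. For $\phi\in C_c^\infty(\R^N)$ let $\hat\phi(\zeta)=\int\e^{-y\cdot\zeta}\phi(y)\,dy$.

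A continuous semi-algebraic function on a closed semi-algebraic subset of $\R^k$ grows at most polynomially \cite[Proposition~2.6.2]{BCR}. This applies to $1/|P|$ on $\{\Re\lambda\geq c,\ \Re\nu=0\}$. Hence \eqref{eq:packet} converges, does not depend on the choice of $c$, and vanishes before the forcing starts.

Let $D=\C\langle\zeta_j,\partial_j\rangle$ be the Weyl algebra, where $\partial_j=\partial/\partial\zeta_j$. Throughout, $M$ is a $D$-submodule of $\C[\zeta,1/P]$ containing $1$. For $F\in M$ put
\[
 u_{F,\phi}(y)=\frac1{(2\pi i)^N}\int_\Gamma\e^{y\cdot\zeta}F\hat\phi\,d\zeta,
 \qquad
 \sigma_M(v)=\sup_{F,\phi}\ \limsup_{t\to\infty}\frac1t\log|u_{F,\phi}(tz)|.
\]
We write $M_A$ for the module generated by the entries of $A^{-1}$. It contains $1$, which is an entry of $AA^{-1}$.

\begin{lemma}\label{lem:gen}
In the definition of $\sigma_M$ it suffices to let $F$ run through a set of generators of $M$. In particular $\sigma_A=\sigma_{M_A}$.
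\end{lemma}
\begin{proof}
We have $u_{\zeta_jF,\phi}=u_{F,\partial\phi/\partial y_j}$, and integration by parts gives $u_{\partial_jF,\phi}=u_{F,y_j\phi}-y_ju_{F,\phi}$. Polynomial factors do not increase exponential rates.
\end{proof}

\begin{lemma}\label{lem:full}
The module $\C[\zeta,1/P]$ is generated by $P^{-n}$. If $P$ and $dP$ have no common zero, then it is equal to $M_A$.
\end{lemma}
\begin{proof}
We may assume that $P$ is not constant. Its Bernstein--Sato polynomial $b$ satisfies $b(s)P^s\in D[s]P^{s+1}$, and the roots of $b$ lie in the open interval $(-N,0)$ by \cite[Theorem~0.4]{Sa}. Hence $P^{-m}\in DP^{-m+1}$ for $m\geq N$, which is the first claim.

For the second, write $1=aP+\sum b_j\partial_jP$ with polynomials $a,b_j$. As $\partial_jP/P=\operatorname{tr}(A^{-1}\partial_jA)$ lies in $M_A$, so does $1/P$. The higher powers follow from $P^{-m-1}=aP^{-m}-\frac1m\sum b_j\partial_j(P^{-m})$.
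\end{proof}

\subsection{Parabolic systems}
A system is \emph{parabolic} if $A=\lambda-B(\nu)$, where $B$ is a matrix polynomial of degree $2b\geq2$ whose leading part has all eigenvalues in the open left half-plane for $\nu\in i\R^n\ssm\{0\}$. For every $R$, the zeros of $P$ with $|\Re\nu|\leq R$ then satisfy
\begin{equation}\label{eq:parab}
 \Re\lambda\leq C-C^{-1}|\nu|^{2b},\qquad|\lambda|\leq C(1+|\nu|^{2b}),
\end{equation}
where $C$ is locally uniform in $B$. The size and the degree of $B$ are kept fixed when it varies.

\begin{rem}\label{rem:green}
For a parabolic system with Green's matrix $G$, the number $\sigma_A(v)$ is the supremum over $L$ of the exponential growth rates of $\sup_{|x|\leq L}|G(t,x+vt)|$. One inequality follows from $u=G*\phi$. Conversely, let $s>\sigma_A(v)$. By the uniform boundedness principle, $G$ is $O(\e^{st})$ as a distribution of fixed order on a cube of any fixed size centred at $(t,vt)$. Interior regularity turns this into a pointwise bound on a smaller cube. So for $n=1$ our rate is the pointwise growth rate of \cite[Corollary~2.3]{HS}.
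\end{rem}

\subsection{Semi-algebraic triviality}
The following combines Hardt's theorem \cite[Theorem~9.3.2]{BCR} with the fact that a complex whose cohomology is locally constant along the fibres of $W\times\R^k\to W$ is a pull-back \cite[Proposition~2.7.8]{KS90}.

\begin{lemma}\label{lem:hardt}
Let $f\colon W\to\R^k$ be a continuous semi-algebraic map on a locally closed semi-algebraic set. Suppose we are given finitely many semi-algebraic subsets of $W$ and a bounded complex $\mathcal G$ whose cohomology sheaves are locally constant on the members of a finite semi-algebraic partition. Then $\R^k$ has a partition into finitely many semi-algebraic cells $E$, with semi-algebraic homeomorphisms $f^{-1}(E)\cong W_E\times E$ over $E$, under which the given subsets become products and $\mathcal G$ becomes a pull-back from $W_E$.
\end{lemma}

In particular, let $E''\subset E'$ be open subsets of $\R^k$ that are homeomorphic to $\R^k$ and lie in one cell. If $S$ is closed and among the given subsets, then restriction from $f^{-1}(E')$ to $f^{-1}(E'')$ is an isomorphism on the cohomology of $\mathcal G$ with supports in $S$.

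\section{Review of de Rham complexes}\label{sec:dR}

\subsection{Constructibility}
The module $\C[\zeta,1/P]$ is regular holonomic, including at infinity, and hence so is $M$, see \cite{HTT}. Let $\cF$ be the analytic de Rham complex of $M$, placed in degrees $0,\dots,N$. We have $\cF|_X=\C$. If $M=\C[\zeta,1/P]$, then $\cF=Rj_*\C$ for $j\colon X\to V$, by Grothendieck's theorem \cite{Gr}.

Fix an algebraic stratification of $V$ with open stratum $X$ that satisfies Verdier's condition (w), see \cite{Ve}. The union $\Lambda\subset V\times V^*$ of the conormal bundles of the strata is a closed algebraic set of dimension $N$. It contains the characteristic variety of $\C[\zeta,1/P]$, and hence that of $M$. Therefore the cohomology sheaves of $\cF$ are locally constant of finite rank on the strata \cite[Chapters~VIII and~XI]{KS90}. In particular, $H^*_c(Z,\cF)$ has finite dimension for closed semi-algebraic $Z$.

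For $U$ open and $S$ closed in $V$ we abbreviate $H^*_{S\cap U}(U,\cF)$ to $H^*_S(U)$.

\subsection{Growth conditions}
Fix a finite free resolution $\dots\to D^{m_1}\to D^{m_0}\to M$, and let $F_1,\dots,F_{m_0}$ be the corresponding generators. Let $\cA$ be a $D$-module with commuting $D$-linear operators $\dbar_1,\dots,\dbar_N$, for example a space of smooth functions. The formal transposes of the matrices in the resolution define maps $\delta\colon\cA^{m_q}\to\cA^{m_{q-1}}$. Write $\cA^{0,p}$ for the $(0,p)$-forms with coefficients in $\cA$, and put
\[
 \cC^k(\cA)=\bigoplus_{q\geq0}(\cA^{0,k+q})^{m_q},\qquad d=\dbar\pm\delta .
\]
The functor $\cC$ is exact. By the Dolbeault lemma, $\cC(C^\infty)$ is a complex of soft sheaves representing $\Omega_V^N\otimes^L_DM=\cF[N]$.

Let $U\subset V$ be open and semi-algebraic. We denote by $\cS(U)$ the Schwartz functions on $V$ that vanish to infinite order outside $U$. We denote by $\cT(U)$ the smooth functions on $U$ each of whose derivatives is bounded by a multiple of a power of $1+|\zeta|+\operatorname{dist}(\zeta,V\ssm U)^{-1}$.

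\begin{thm}[Kashiwara, Kashiwara--Schapira]\label{thm:KS}
The inclusions $C_c^\infty(U)\subset\cS(U)$ and $\cT(U)\subset C^\infty(U)$ induce isomorphisms on $H^*\cC(-)$.
\end{thm}

We indicate how this is read off from the literature. The direct image $\mathcal M$ of $M$ on $\mathbb P^N$ is regular holonomic, and $U$ is subanalytic in $\mathbb P^N$. A regular holonomic module has the same solution complex with values in $\C_U\otimes\mathcal O$ as with values in the Whitney tensor product $\C_U\overset{w}{\otimes}\mathcal O$, see \cite[\S6]{KS96}. Applied to the dual of $\mathcal M$, this gives the first isomorphism. The second is the equality of the tempered and the ordinary de Rham complex of $\mathcal M$, evaluated on $U$, see \cite{Ka} and \cite[\S4]{KS16}. The Whitney and the tempered functor are computed by the Dolbeault complexes of $\cS$ and $\cT$. Functions with poles at infinity act on both, so our resolution on $V$ may be used.

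For a closed semi-algebraic set $Z\subset V$, consider the Fr\'echet space of Whitney jets $\cW(Z)=\cS(V)/\cS(V\ssm Z)$. The quotient $C_c^\infty(V)/C_c^\infty(V\ssm Z)$ consists of the compactly supported sections of $C^\infty|_Z$. So the theorem and the five lemma give isomorphisms
\begin{equation}\label{eq:whitney}
 H^N_c(Z,\cF)\xrightarrow{\ \sim\ }H^0\cC(\cW(Z)),
\end{equation}
compatible with restriction to smaller $Z$. Note that a tuple of $\dbar$-closed functions $(f_1,\dots,f_{m_0})$ is a cocycle of degree $0$.

\begin{lemma}\label{lem:I}
There is an isomorphism $I\colon H^0\cC(\cW(\Gamma))\to\C$ that sends a tuple of $\dbar$-closed jets $(f_i)$ to $(2\pi i)^{-N}\int_\Gamma\sum f_iF_i\,d\zeta$.
\end{lemma}
\begin{proof}
Write $\zeta=(c,0)+\xi+i\eta$. By Borel's lemma $\cW(\Gamma)=\cS(\R^N_\eta)[[\xi]]$. The automorphism $\exp(i\xi\cdot\partial_\eta)$ conjugates $2\dbar_j$ to $\partial/\partial\xi_j$. Hence the Dolbeault complex of $\cW(\Gamma)$ is a resolution of $\cS(\R_\eta^N)$, on which $\partial_j$ acts as $-i\partial/\partial\eta_j$. It follows that $H^0\cC(\cW(\Gamma))$ is the cokernel of $\delta$ in $\cS(\R^N_\eta)^{m_0}$. The integral vanishes on the image of $\delta$, by integration by parts, and it is not identically zero. By \eqref{eq:whitney} its source is $H^N_c(\Gamma,\C)$, which has dimension $1$.
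\end{proof}

\section{Pinching}\label{sec:pinch}

Let $U\supset\Gamma$ be open, and let $S$ be closed with $S\cap\Gamma$ compact. Restriction to $\Gamma$ defines a map
\[
 \res\colon H^N_S(U)\to H^N_c(\Gamma,\cF)=\C .
\]
It is compatible with enlarging $S$ and with shrinking $U$.

\begin{defn}\label{defn:pinch}
We say that $\Gamma$ is \emph{pinched at level $s$} if for every $R>|c|$ there is a compact set $K\subset\{\ell\geq s\}$ such that $\res$ is non-zero on $H^N_K(T_R)$. The \emph{pinch level} $h_M(v)$ is the supremum of these $s$.
\end{defn}

Pinching at one level implies pinching at all lower levels. Since $\ell=c$ on $\Gamma$, we have $h_M(v)\leq c$.

\subsection{Comparison with contours}
Let $M=\C[\zeta,1/P]$. Then $H^N_K(T_R)$ is the singular cohomology group $H^N(X_R,X_R\ssm K;\C)$, and $\res$ is evaluation on a large closed ball $\Delta\subset\Gamma$. Thus
\begin{equation}\label{eq:homology}
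 \res=0\text{ on }H^N_K(T_R)\iff[\Delta]=0\text{ in }H_N(X_R,X_R\ssm K;\Q).
\end{equation}

\begin{prop}\label{prop:contour}
For $M=\C[\zeta,1/P]$ we have $h_M(v)=\mu_P(v)$.
\end{prop}
\begin{proof}
Let $\gamma$ be a contour with $\sup_\gamma\ell<s$, homologous to $\Gamma^+$ in $Z^+$. Choose $R$ with $Z\subset X_R$. If $K\subset\{\ell\geq s\}$ is compact, then $\gamma$ avoids $K$. So $\Gamma^+$ vanishes in $H_N(Z^+,Z^+\ssm K)=H_N(Z,Z\ssm K)$, where its class is $[\Delta]$. By \eqref{eq:homology}, $\Gamma$ is not pinched at level $s$. Hence $h_M(v)\leq\mu_P(v)$.

Conversely, suppose that $\Gamma$ is not pinched at level $s$, and let $R$ be a witness. By Lemma~\ref{lem:hardt} there is $\tau>|c|$ such that $|\zeta|$ is trivial over $[\tau,\infty)$, compatibly with $X_R$, $\Gamma$ and $\{\ell\leq s\}$. Define a continuous semi-algebraic map $\kappa\colon V\to V^+$ as follows. It is the identity on $|\zeta|\leq\tau$, it stretches $[\tau,\tau+1)$ onto $[\tau,\infty)$ along the lines of the trivialisation, and it sends $|\zeta|\geq\tau+1$ to $\infty$.

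Take $K=\{\ell\geq s,\ |\zeta|\leq\tau+1\}$ and $\Delta=\Gamma\cap\{|\zeta|\leq\tau+2\}$. Singular chains have compact support. So by \eqref{eq:homology} there is a finite union of closed cubes $Y\subset X_R$, containing $\Delta$, such that $[\Delta]=0$ in $H_N(Y,Y\ssm K)$. The image $\kappa(Y)$ has the form $Z^+$ with $Z$ admissible. Put $Z_s=Z\cap\{\ell\leq s\}$. The map $\kappa$ sends $Y\ssm K$ into $Z_s^+$, and it maps $(\Delta,\partial\Delta)$ onto $(\Gamma^+,\infty)$ with degree $1$. Therefore $\Gamma^+$ vanishes in $H_N(Z^+,Z_s^+)$, so it is homologous to a cycle in $Z_s^+$. After triangulating $Z_s^+$ we may take this cycle to be semi-algebraic. Hence $\mu_P(v)\leq s$.
\end{proof}

\subsection{One class for all tubes}
We return to a general $M$. Put
\[
 r=1+|\Re\zeta|^2,\qquad g=(1+|\zeta|^2)\,r^{-d},\qquad S_C=\{\ell\geq s,\ g\leq C\},
\]
where the exponent $d$ is still to be chosen. The set $S_C$ meets every tube in a bounded set.

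\begin{lemma}\label{lem:global}
If $\Gamma$ is pinched at level $s$, then there are $d$ and $C$ such that $\res$ is non-zero on $H^N_{S_C}(V)$.
\end{lemma}
\begin{proof}
Let $L=\{\ell\geq s\}$. Apply Lemma~\ref{lem:hardt} to $\cF$, $L$ and the map $(r,1+|\zeta|^2)\colon V\to\R^2$. One of the cells contains a region $\{(a,b)\mid a>r_0,\ b>a^d\}$ with $d$ a positive integer. This fixes $d$, and $(r,g)$ is then trivial over $(r_0,\infty)\times(1,\infty)$. Next apply the lemma to $g$ on $\{r<r_0+1\}$, and choose $C>1$ such that $(C,\infty)$ lies in one cell.

Let $C'>C$ and $R^2>r_0$. The restriction map
\[
 H^*_L(W\cap\{g>C\})\to H^*_L(W\cap\{g>C'\})
\]
is an isomorphism for $W=\{r<r_0+1\}$, for $W=\{r_0<r<1+R^2\}$ and for their intersection. By Mayer--Vietoris it is an isomorphism for their union $T_R$. We compare the long exact sequences
\[
 \dots\to H^k_{S_C}(T_R)\to H^k_L(T_R)\to H^k_L(T_R\cap\{g>C\})\to\cdots
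\]
for $C$ and $C'$. This shows that $H^N_{S_C}(T_R)\to H^N_{S_{C'}}(T_R)$ is an isomorphism. Every compact subset of $L$ lies in some $S_{C'}$. So $\res$ is non-zero on $H^N_{S_C}(T_R)$ for all large $R$.

Finally apply Lemma~\ref{lem:hardt} to $\cF$, $S_C$ and the map $r$. Together with Mayer--Vietoris it shows that $H^N_{S_C}(V)\to H^N_{S_C}(T_R)$ is an isomorphism for large $R$.
\end{proof}

\section{Growth forces pinching}\label{sec:upper}

We prove the upper bound in a whole cone around the ray $x=vt$.

\begin{prop}\label{prop:upper}
Suppose that $\Gamma$ is not pinched at level $s$. For every $\eps>0$ there is a neighbourhood of $v$ on which $\sigma_M\leq s+\eps$. In particular $\sigma_M(v)\leq h_M(v)$.
\end{prop}
\begin{proof}
Let $R$ be a witness, let $T$ be the closure of $T_R$, and put $T'=T\cap\{\ell\leq s\}$. A class in $H^N_c(T\ssm T',\cF)$ is represented by a cocycle of $\cC(C^\infty)|_T$ with compact support $K\subset\{\ell>s\}$. It restricts to a class in $H^N_K(T_R)$, so its restriction to $\Gamma$ vanishes. By the exact sequence
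\[
 H^N_c(T\ssm T',\cF)\to H^N_c(T,\cF)\to H^N_c(T',\cF)
\]
and \eqref{eq:whitney}, there is a linear form $I'$ on $H^0\cC(\cW(T'))$ such that
\[
 I(\alpha|_\Gamma)=I'(\alpha|_{T'})\qquad\text{for all }\alpha\in H^0\cC(\cW(T)).
\]
Now $\cC(\cW(T'))$ is a complex of Fr\'echet spaces with finite-dimensional cohomology. By the open mapping theorem its coboundaries are closed. Hence $I'$ is continuous on cocycles.

Let $w\in\R^n$. Take for $\alpha$ the tuple whose $i$-th entry is $\e^{t(\lambda+w\cdot\nu)}\hat\phi$ and whose other entries are $0$. Then $I(\alpha|_\Gamma)=u_{F_i,\phi}(t,wt)$ by Lemma~\ref{lem:I}. Choose a smooth function $\theta$ of $\Re\zeta$ that is $1$ near $T'$ and is supported in $\{|\Re\zeta|\leq R+1,\ \ell\leq s+\eps/2\}$. The Schwartz function $\theta\alpha$ represents $\alpha|_{T'}$. If $|w-v|\leq\eps/(2R+2)$, then each of its seminorms is at most a polynomial in $t$ times $\e^{(s+\eps)t}$. The same bound follows for $u_{F_i,\phi}(t,wt)$, and we conclude by Lemma~\ref{lem:gen}.
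\end{proof}

\section{Pinching forces growth}\label{sec:lower}

\subsection{A Dolbeault lemma with Paley--Wiener bounds}
For $a>0$ let $\cB_a$ be the Fr\'echet space of smooth functions $f$ on $V$ for which all seminorms
\[
 \sup_\zeta\,(1+|\zeta|)^k\,\e^{-a\sum_j|\Re\zeta_j|}\,|\nabla^mf(\zeta)|,\qquad k,m\geq0,
\]
are finite. Here $\nabla$ includes all real derivatives. By the Paley--Wiener theorem, an entire function in $\cB_a$ is $\hat\phi$ for a smooth $\phi$ supported in $[-a,a]^N$. Each $C^k$-norm of $\phi$ is bounded by a multiple of a seminorm of $\hat\phi$.

Let $\cE$ be the space of all families $(\e^{tz\cdot\zeta}f_t)_{t\geq1}$ such that the $f_t$ lie in a common $\cB_a$ and each seminorm of $f_t$ is bounded by a polynomial in $t$. It is stable under $D$ and under the $\dbar_j$.

\begin{lemma}\label{lem:dolbeault}
The Dolbeault complex $\cE^{0,\bullet}$ is exact in positive degrees. Every cocycle in $\cC^0(\cE)$ is cohomologous to a tuple of families of entire functions.
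\end{lemma}
\begin{proof}
We first construct a continuous operator $Q_j\colon\cB_a\to\cB_{2a}$ with $\dbar_jQ_jf=f$ that commutes with $\dbar_i$ for $i\neq j$. Choose smooth functions $\psi_\pm$ of integral $1$ supported in $\pm[a,2a]$, and put
\[
 k_\pm(w)=\frac1{\pi w}\int\e^{xw}\psi_\pm(x)\,dx,\qquad w\in\C .
\]
Both are fundamental solutions of $\partial/\partial\bar w$. Integration by parts gives, for all $k$,
\[
 |k_\pm(w)|\leq C_k|w|^{-1}(1+|w|)^{-k-2}\max_{x\in\pm[a,2a]}\e^{x\Re w}.
\]
Write $1=\chi_++\chi_-$, where $\chi_\pm$ are smooth functions of $\Re\zeta_j$ supported in $\pm\Re\zeta_j\geq-1$. Define
\[
 Q_jf=k_+*(\chi_+f)+k_-*(\chi_-f),
\]
with convolution in the variable $\zeta_j$.

In the first term, let $\xi=\Re\zeta_j$, and let $\xi'=\xi-\Re w\geq-1$ be the real part at which $\chi_+f$ is evaluated. For $x\in[a,2a]$ we have
\[
 x(\xi-\xi')+a|\xi'|\leq2a|\xi|+3a .
\]
Moreover $1+|\zeta|\leq(1+|w|)(1+|\zeta-we_j|)$, where $e_j$ is the $j$-th basis vector, and $|w|^{-1}(1+|w|)^{-2}$ is integrable on $\C$. Derivatives can be put on $\chi_+f$. So the first term is continuous from $\cB_a$ to $\cB_{2a}$, and the second is symmetric. The identity $\dbar_j(k_\pm*\chi_\pm f)=\chi_\pm f$ holds for compactly supported $f$, and in general by truncation and dominated convergence.

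As $\e^{tz\cdot\zeta}$ is holomorphic, we can apply $Q_j$ to the $f_t$ and argue as in the usual Dolbeault lemma. Suppose that a $\dbar$-closed form $\omega$ involves only $d\bar\zeta_1,\dots,d\bar\zeta_j$. Then its coefficients are holomorphic in $\zeta_i$ for $i>j$. Write $\omega=d\bar\zeta_j\wedge\omega'+\omega''$ with $\omega',\omega''$ free of $d\bar\zeta_j$. The form $\omega-\dbar Q_j\omega'$ involves only $d\bar\zeta_1,\dots,d\bar\zeta_{j-1}$. Exactness follows by induction on $j$.

Finally, let $(\alpha_q)_q$ be a cocycle in $\cC^0(\cE)$ and let $q$ be maximal with $\alpha_q\neq0$. Then $\dbar\alpha_q=0$. If $q>0$, write $\alpha_q=\dbar\beta$ and subtract $d\beta$. This lowers $q$.
\end{proof}

\subsection{Construction of the forcing term}

\begin{prop}\label{prop:lower}
If $\Gamma$ is pinched at level $s$, then $\sigma_M(v)\geq s$.
\end{prop}
\begin{proof}
Fix $s'<s$.

\textbf{Step 1.} By Lemma~\ref{lem:global} there is a class in $H^N_{S_C}(V)$ on which $\res$ is non-zero. Let $U=V\ssm S_C$. By Theorem~\ref{thm:KS} for $V$ and $U$, the class is represented by a pair
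\[
 \alpha'\in\cC^0(\cT(V)),\quad\beta\in\cC^{-1}(\cT(U)),\qquad d\alpha'=0,\quad\alpha'|_U=d\beta .
\]
Choose smooth functions $\chi_1,\chi_2$ on $\R$ such that $\chi_1$ is $1$ on $(-\infty,2C]$ and $0$ on $[3C,\infty)$, and $\chi_2$ is $0$ on $(-\infty,s']$ and $1$ on $[(s+s')/2,\infty)$. Then $\chi=1-\chi_1(g)\chi_2(\ell)$ lies in $\cT(V)$. It is supported in a closed semi-algebraic subset of $V$ contained in $U$. On this subset $\operatorname{dist}(\zeta,S_C)^{-1}$ grows at most polynomially, so $\chi\beta$ has coefficients in $\cT(V)$. The cocycle
\[
 \alpha=\alpha'-d(\chi\beta)\in\cC^0(\cT(V))
\]
is supported in $S'=\{\ell\geq s',\ g\leq3C\}$ and represents the image of our class in $H^N_{S'}(V)$. By \eqref{eq:whitney} and Lemma~\ref{lem:I}, we have $I(\alpha|_\Gamma)\neq0$.

\textbf{Step 2.} On $S'$ we have $1+|\zeta|^2\leq3C(1+|\Re\zeta|^2)^d$. So every polynomial in $|\zeta|$ is $O(\e^{|\Re\zeta|})$ there, and $\alpha$ has coefficients in $\cB_1$. Also $|\e^{-t(z\cdot\zeta-s')}|\leq1$ on $S'$. Therefore the family
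\[
 \e^{ts'}\alpha=\e^{tz\cdot\zeta}\cdot\e^{-t(z\cdot\zeta-s')}\alpha
\]
is a cocycle in $\cC^0(\cE)$. By Lemma~\ref{lem:dolbeault} it is cohomologous to a tuple $(\e^{tz\cdot\zeta}\hat\phi_{i,t})_i$. Here the $\phi_{i,t}$ are smooth and supported in one fixed cube, and each of their $C^k$-norms is bounded by a polynomial in $t$.

For fixed $t$, elements of $\cE$ decay rapidly on tubes together with their derivatives. So they define jets in $\cW(\Gamma)$. Applying $I$ gives
\begin{equation}\label{eq:key}
 \e^{ts'}I(\alpha|_\Gamma)=\sum_iu_{F_i,\phi_{i,t}}(tz)\qquad\text{for all }t\geq1 .
\end{equation}

\textbf{Step 3.} Suppose that $\sigma_M(v)<s''<s'$. The continuous linear forms $\phi\mapsto\e^{-ts''}u_{F_i,\phi}(tz)$, for $t\geq1$, are then pointwise bounded on the Fr\'echet space of smooth functions supported in the cube. By the uniform boundedness principle they are bounded by a multiple of a single $C^k$-norm. So the right hand side of \eqref{eq:key} is at most a polynomial in $t$ times $\e^{ts''}$. This contradicts $I(\alpha|_\Gamma)\neq0$. Hence $\sigma_M(v)\geq s'$, and $s'<s$ was arbitrary.
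\end{proof}

\begin{cor}\label{cor:equal}
We have $\sigma_M=h_M$, and this function is upper semi-continuous. Moreover $\sigma_{P^n}=\mu_P$.
\end{cor}
\begin{proof}
The first statement follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}. For the second, take $M=\C[\zeta,1/P]$ and use Lemmas~\ref{lem:gen} and~\ref{lem:full} and Proposition~\ref{prop:contour}.
\end{proof}

\section{Dependence on parameters}\label{sec:param}

\subsection{Semi-algebraicity}
A function $f$ with values in $[-\infty,\infty)$ is called semi-algebraic if the set $\{(w,s)\mid s<f(w)\}$ is.

\begin{prop}\label{prop:sa}
The function $\sigma_A$ is semi-algebraic. For $P$ of bounded degree, $\mu_P(v)$ is a semi-algebraic function of $v$ and the coefficients of $P$. If these are algebraic numbers, then $\mu_P(v)$ is $-\infty$ or algebraic, and there is an algorithm that computes it.
\end{prop}
\begin{proof}
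In Definition~\ref{defn:pinch} it suffices to use the sets $K=\{\ell\geq s,\ |\zeta|\leq\tau\}$. Together with $T_R$ and $\Gamma$ they form semi-algebraic families with parameters $(v,s,R,\tau)$. Apply Lemma~\ref{lem:hardt} to the projection $V\times\R^{n+3}\to\R^{n+3}$, these families and the pull-back of $\cF$. The tuple $(V,T_R,K,\Gamma,\cF)$ is constant up to isomorphism along each cell. So the condition $\res\neq0$ defines a semi-algebraic set of parameters. Pinching is obtained from it by the quantifiers $\forall R\,\exists\tau$. The first claim now follows from the Tarski--Seidenberg theorem and Corollary~\ref{cor:equal}.

For $\mu_P$ we add $c$ and the coefficients of $P$ to the parameters and argue in the same way, using \eqref{eq:homology}. Note that Petrovskii's condition is semi-algebraic.

In this second argument all families are defined over $\Q$. Hence the cells, the trivialisations and triangulations of one fibre over each cell exist over the real algebraic numbers \cite[Chapter~9]{BCR}. Whether a candidate for these data is correct can be checked by Tarski's decision procedure, so they can be found by enumeration. In a triangulated fibre, the sets in \eqref{eq:homology} are finite unions of open simplices. Passing to the closed cores of their barycentric subdivisions, as in \cite[\S7.2]{CHH}, replaces them by finite complexes with the same homology, compatibly with inclusions. Thus \eqref{eq:homology} is decided on each cell by linear algebra. Quantifier elimination then gives $\mu_P(v)$.
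\end{proof}

\subsection{Continuity}

\begin{prop}\label{prop:cont}
Let $A=\lambda-B(\nu)$ be parabolic. Then $\sigma_A(v)$ is continuous in $v$, and $\mu_P(v)$ is continuous in $(B,v)$, as functions with values in $[-\infty,\infty)$.
\end{prop}
\begin{proof}
Passing to the moving frame replaces $B$ by the parabolic matrix $B+v\cdot\nu$. For $\mu_P=\sigma_{P^n}$ we may therefore fix $v=0$ and vary only $B$.

\textbf{Step 1.} We show upper semi-continuity. For $\sigma_A$ this is part of Corollary~\ref{cor:equal}. For $\mu_P$, suppose that $\Gamma$ is not pinched at level $s$ for $B_0$, with witness $R$. By \eqref{eq:parab} we may use the same $c$ for all $B$ near $B_0$, and there is $\tau$ such that $P$ has no zero in $T_R\cap\{|\Im\zeta|>\tau\}$ for these $B$. For $\tau'\geq\tau$ put
\[
 U_{\tau'}=X_R\cap\bigl(\{\ell<s\}\cup\{|\Im\zeta|>\tau'\}\bigr).
\]
The inclusion of $T_R\cap\{|\Im\zeta|>\tau'\}$ into $T_R\cap\{|\Im\zeta|>\tau\}$ is a homotopy equivalence, also after intersecting with $\{\ell<s\}$. By Mayer--Vietoris, $U_{\tau'}\subset U_\tau$ is an isomorphism on homology.

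For $B_0$, the class $[\Delta]$ vanishes in $H_N(X_R,U_\tau)$. The chains that show this have compact support, so they avoid the zeros of $P$ for all $B$ close to $B_0$. For such $B$ the class then vanishes in every $H_N(X_R,U_{\tau'})$. By \eqref{eq:homology}, $\Gamma$ is not pinched at level $s$.

\textbf{Step 2.} Let $f$ be either of the two functions, and let $w$ be its argument. Suppose that $f$ is not lower semi-continuous at $w_0$. Then $w_0$ lies in the closure of $\{f\leq s\}$ for some real $s<f(w_0)$. This set is semi-algebraic by Proposition~\ref{prop:sa}. Curve selection \cite[Proposition~8.1.13]{BCR} gives a real analytic arc with $w(0)=w_0$ and $f(w(\eps))\leq s$ for $0<\eps\leq\rho$. After shrinking $\rho$, it extends holomorphically to a neighbourhood of the disc $|\eps|\leq\rho$. In the case of $\mu_P$ we may assume that it stays among the parabolic matrices.

Let $F$ be an entry of $A^{-1}$ if $f=\sigma_A$, and let $F=P^{-n}$ if $f=\mu_P$. Fix $\phi$, supported in $|t|\leq t_0$. For $t\geq2t_0+1$ we can close the $\lambda$-contour to the left:
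\[
 u_{F,\phi}(t,vt)=\frac{1}{(2\pi)^{n}}\int_{\R^n}\e^{itv\cdot k}\,\frac1{2\pi i}\oint\e^{t\lambda}(F\hat\phi)(\lambda,ik)\,d\lambda\,dk .
\]
The inner integral runs over the boundary of the union of the unit discs around the roots of $P(\cdot,ik)$, where $|P|\geq1$. By \eqref{eq:parab} it is at most $\exp(C_1t-t|k|^{2b}/C_1)$ in modulus for some $C_1$. So the formula makes sense for complex $v$. Along our arc it defines holomorphic functions $\Phi_t(\eps)$ with $|\Phi_t|\leq\e^{C_2t}$ on the disc.

\textbf{Step 3.} For $0<\eps\leq\rho$ we have $\limsup_t\frac1t\log|\Phi_t(\eps)|\leq s$. Slit the disc along $[\rho',\rho]$, and let $\omega$ be the harmonic measure of the outer circle seen from $0$. Since $\log|\Phi_t|$ is subharmonic, Fatou's lemma gives
\[
 \limsup_{t\to\infty}\frac1t\log|\Phi_t(0)|\leq(1-\omega)s+\omega C_2 .
\]
By Beurling's estimate, $\omega\to0$ as $\rho'\to0$. Taking the supremum over $F$ and $\phi$ yields $f(w_0)\leq s$, a contradiction.
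\end{proof}

\section{The role of saddle points}\label{sec:saddle}

A \emph{saddle point} for $v$ is a point $\zeta$ with $(\zeta,z)\in\Lambda$, that is, a critical point of $\lambda+v\cdot\nu$ on a stratum. If $P$ and $dP$ have no common zero, we can take $X$ and $\{P=0\}$ as the strata. The saddle points are then the solutions of the classical equations $P=0$, $\nabla_\nu P=v\,\partial_\lambda P$.

\begin{prop}\label{prop:saddle}
For $v$ outside a proper algebraic subset of $\R^n$ there are finitely many saddle points, and $\sigma_A(v)$ is $-\infty$ or the value of $\ell$ at one of them.
\end{prop}
\begin{proof}
As $\Lambda$ is conic of dimension $N$, the projection $\Lambda\to V^*$ is finite over a dense conic Zariski open set. This set contains $z=(1,v)$ for $v$ outside a proper algebraic subset. Fix such a $v$, and suppose that $s_1<\sigma_A(v)<s_2$ and that the slab $\{s_1\leq\ell\leq s_2\}$ contains no saddle point.

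The norm of $z$ on the tangent space of the stratum at $\zeta$ is the distance from $z$ to the fibre $\Lambda_\zeta$. On the slab it is bounded away from $0$, since otherwise properness of the projection near $z$ would produce a saddle point there. So at each point of the slab there is a vector tangent to the stratum, of uniformly bounded length, on which $d\ell=2$.

By \cite[\S4]{Ve}, such a vector extends locally to a rugose vector field tangent to the strata. Such fields are continuous and have continuous flows preserving the strata. A partition of unity gives a bounded field of this kind with $d\ell\geq0$ everywhere and $d\ell\geq1$ on the slab. Its flow $\Theta$ at time $s_2-s_1$ moves points by less than a constant $C$ and maps $\{\ell\geq s_1\}$ into $\{\ell\geq s_2\}$. As $\Theta$ is isotopic to the identity through maps preserving the strata, $\Theta_*\cF\cong\cF$ by \cite[Proposition~2.7.8]{KS90}.

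By Corollary~\ref{cor:equal}, $\Gamma$ is pinched at level $s_1$. Given $R$, choose a compact $K\subset\{\ell\geq s_1\}$ and a class in $H^N_K(T_{R+C})$ on which $\res$ is non-zero. Transport it by $\Theta$ and restrict it to $T_R\subset\Theta(T_{R+C})$. The result lies in $H^N_{\Theta(K)}(T_R)$. It is non-zero on $\Gamma$, because $\Theta^{-1}(\Gamma)$ is homotopic to $\Gamma$ inside $X_{R+C}$ by a homotopy that moves points a bounded distance. So $\Gamma$ is pinched at level $s_2$, which contradicts Corollary~\ref{cor:equal}.
\end{proof}

\begin{ex}\label{ex:nosaddle}
Consider the parabolic equation of Theorem~\ref{thm:intro-saddle}. With $\nu_\pm=\nu_1\pm i\nu_2$, its dispersion relation is $\lambda=p(\nu)$, where
\[
 p=1-\nu_+^2\nu_-^2+\nu_+ .
\]
If $\partial p/\partial\nu_-=-2\nu_+^2\nu_-$ vanishes, then $\partial p/\partial\nu_+=1-2\nu_+\nu_-^2=1$. So there is no saddle point for $v=0$. The polynomial $p$ is a variant of Broughton's example of a polynomial that has no critical points and is not a fibration \cite{Bro}.

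The function $(2\pi)^{-2}\int\e^{ik\cdot x-|k|^4}dk$ is entire in $x\in\C^2$ and invariant under rotations. So it equals $\Psi(x_1^2+x_2^2)$ for an entire function $\Psi$ with $\Psi(0)>0$ and $|\Psi(w)|\leq C\exp(C|w|^{2/3})$. The first order term of the equation translates $x$ by the isotropic vector $t(1,i)$. Hence the Green's function is
\[
 G(t,x)=\e^t\,t^{-1/2}\,\Psi\bigl(t^{-1/2}|x|^2+2t^{1/2}(x_1+ix_2)\bigr).
\]
We find $G(t,0)=\Psi(0)\e^tt^{-1/2}$, and $|G|\leq\exp(t+O(t^{1/3}))$ for bounded $x$. By Remark~\ref{rem:green}, the growth rate at $v=0$ is $1$.
\end{ex}

\begin{ex}\label{ex:huygens}
Let $n=3$ and $A=P=(\lambda-1)^2-\nu\cdot\nu$, and let $|v|<1$. By Huygens' principle, $\sigma_A(v)=-\infty$. The fundamental solution of $P^3$ is a non-zero multiple of $\e^t(t^2-|x|^2)$ inside the light cone, so $\mu_P(v)=1$. Thus $\sigma_A$ can be smaller than $\mu_P$ when the dispersion relation is singular, even for a scalar operator with irreducible symbol.
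\end{ex}

\section{Conclusion}\label{sec:concl}

\begin{thm}\label{thm:main}
Let $A$ be a square matrix of polynomials in $n+1\geq2$ variables such that $P=\det A$ satisfies Petrovskii's condition. For every $v\in\R^n$,
\[
 \sigma_A(v)=h_{M_A}(v)\ \leq\ \mu_P(v)=\sigma_{P^n}(v)=\max_{A'}\sigma_{A'}(v),
\]
where $A'$ runs through the systems whose determinant has the same zero set as $P$. Equality holds throughout if $P$ and $dP$ have no common zero. In particular, $A$ is absolutely unstable if and only if, for $v=0$ and $M=M_A$, the contour $\Gamma$ is pinched at a positive level.
\end{thm}
\begin{proof}
The equalities $\sigma_A=h_{M_A}$ and $\mu_P=\sigma_{P^n}$ are given by Lemma~\ref{lem:gen} and Corollary~\ref{cor:equal}. By Lemma~\ref{lem:full}, the second is the growth rate of the full module $\C[\zeta,1/P]$. By the Nullstellensatz, every $M_{A'}$ is contained in this module. Hence $\sigma_{A'}\leq\mu_P$, with equality for $A'=P^n$. If $P$ and $dP$ have no common zero, then $M_A$ is the full module, again by Lemma~\ref{lem:full}.
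\end{proof}

\end{document}
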